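\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\ee{\mathrm{e}}

\title{A sharp criterion for the existence of oscillatory solutions in superlinear Emden--Fowler equations of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m\geq 1$ be an integer, $p>1$, and $a\geq 0$ a locally integrable function. We prove that $(-1)^m u^{(2m)}=a(x)|u|^{p-1}u$ has an oscillatory solution of size $O(x^{m-1/2})$ if, and only if, $x^{(m-1/2)(p+1)}\int_x^\infty a$ does not tend to zero. This removes every monotonicity and regularity hypothesis from the existence theorem of Jasn\'y and Kurzweil (1960) and from its higher order versions. The proof minimizes the energy minus a multiple of the number of nodal intervals, and it relies on total positivity. For $m=1$, we show that no smaller lower bound on $\int_x^\infty a$ forces an oscillatory solution of any size. We also find the exact decay rate at which a nonincreasing function $x^{(p+3)/2}a(x)$ excludes such solutions.

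\vspace{0.2cm}
\noindent {\bf Keywords}: Emden--Fowler equation. Proper oscillatory solutions. Jasn\'y--Kurzweil theorem. Total positivity.\\
\noindent {\bf MSC 2020}: 34C10, 34C15, 34B40.
\end{abstract}

\section{Introduction}\label{sec1}

We consider the superlinear equation of even order
\begin{equation}\label{eq}
(-1)^m u^{(2m)}=a(x)|u|^{p-1}u,\qquad x\geq 0,
\end{equation}
where $m\geq 1$, $p>1$, and $a\in L^1_{\rm loc}[0,\infty)$ satisfies $a\geq 0$. A solution is a function with locally absolutely continuous derivative $u^{(2m-1)}$ that satisfies \eqref{eq} almost everywhere. Since the nonlinearity is locally Lipschitz, the zeros of a nontrivial solution are isolated and have multiplicity at most $2m-1$. A nontrivial solution defined on a half-line is called \emph{proper}, and a proper solution with infinitely many zeros is called \emph{oscillatory}.

For $m=1$, Atkinson \cite{At} proved that all proper solutions oscillate if, and only if,
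\begin{equation}\label{atk}
\int_0^\infty x^{2m-1}a(x)\,dx=\infty,
\end{equation}
and Kiguradze \cite{Ki64} extended this theory to higher orders. Such results do not produce an oscillatory solution. Indeed, a solution may cease to exist at a finite point even if $m=1$ and $a$ is positive and continuous \cite{CU}. The existence of proper oscillatory solutions is therefore a separate problem; see \cite{Ki78,Ba,KC}.

Moreover, \eqref{atk} is far from necessary for their existence. Set
\begin{equation}\label{nu}
\nu:=\left(m-\tfrac12\right)(p+1).
\end{equation}
For $m=1$, Jasn\'y \cite{Ja} and Kurzweil \cite{Kur} found oscillatory solutions when $x^{\nu+1}a(x)=x^{(p+3)/2}a(x)$ is positive and nondecreasing. Kiguradze \cite{Ki62} showed that there are none when $x^{\nu+1+\e}a(x)$ is nonincreasing for some $\e>0$. The existence theorem was developed by Hinton \cite{Hin}, Coffman and Wong \cite{CW}, Erbe and Muldowney \cite{EM}, and Ou and Wong \cite{OW}. It was carried over to order four by Kura \cite{Kura}, and to even orders by Wong and Ou \cite{WO}. More recent work on the coexistence of oscillatory and nonoscillatory solutions can be found in \cite{Ki19,BDM}. The criteria known to us at this critical scale restrict the variation of $a$, because they follow an energy function along an initial value problem. To our knowledge, it was not known, even for $m=1$, whether the inequality $a(x)\geq c\,x^{-\nu-1}$ for large $x$ suffices by itself.

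Our purpose is to decide how large $a$ has to be when nothing is assumed about its variation. The answer is the condition
\begin{equation}\label{hille}
\limsup_{x\to\infty}\; x^{\nu}\int_x^\infty a(s)\,ds>0,
\end{equation}
where the integral may be infinite. We establish the following facts.
\begin{enumerate}
\item[{\rm (F1)}] Equation \eqref{eq} has an oscillatory solution with $u(x)=O(x^{m-1/2})$ as $x\to\infty$ if, and only if, \eqref{hille} holds. In that case it has infinitely many, which are defined on $[0,\infty)$ and satisfy
\begin{equation}\label{dir}
u(0)=u'(0)=\dots=u^{(m-1)}(0)=0.
\end{equation}

\item[{\rm (F2)}] Under \eqref{atk} there are always oscillatory solutions. Consequently, \eqref{eq} has a proper solution for every $a$.

\item[{\rm (F3)}] If $\liminf_{x\to\infty}\int_x^{x+\ell}a>0$ for some $\ell>0$, then there are infinitely many bounded oscillatory solutions. If $\int_x^{x+\ell}a\to\infty$ for every $\ell>0$, then infinitely many oscillatory solutions tend to zero.

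\item[{\rm (F4)}] Let $m=1$ and suppose that \eqref{hille} fails. Then there is a positive continuous weight $b$, with $\int_x^\infty b\geq\int_x^\infty a$ for all $x\geq 1$, whose equation has no oscillatory solution at all.

\item[{\rm (F5)}] Let $m=1$ and let $x^{(p+3)/2}a(x)$ be positive, locally absolutely continuous and nonincreasing for large $x$. Its convergence to zero does not exclude oscillatory solutions. They are excluded if it is $O(x^{-\kappa})$, where
\begin{equation}\label{kappa}
\kappa:=\frac{p^2-1}{2(p+3)},
\end{equation}
and this bound cannot be relaxed by any factor tending to infinity.
\end{enumerate}

Section \ref{sec2} treats the Dirichlet problem on a bounded interval. For $m=1$, Nehari \cite{Ne61} obtained nodal solutions by gluing positive ones, a procedure which is not available for $m\geq 2$. We replace it with two comparisons between solutions and finite dimensional subspaces. Both adapt techniques from the theory of widths: Buslaev's iteration combined with Borsuk's theorem, and the total positivity argument behind the estimates of Bernstein widths \cite{BT,Pi}, which rests on \cite{GK}. The new step is to leave the number of zeros free and to give each nodal interval a fixed reward. This yields local estimates that do not depend on the length of the interval. Section \ref{sec3} passes to the limit and proves (F2), (F3) and the existence part of (F1). Section \ref{sec4} proves the necessity part, and Section \ref{sec5} proves (F4) and (F5) through time map estimates.

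Condition \eqref{hille} is a nonlinear counterpart of Hille's criterion \cite{Hil}, with the constant replaced by zero. It holds, for instance, if $a(x)=x^{-\nu-1}(2+\sin x)$ for large $x$, or if $a(x)\geq x^{-\nu-1}$ merely on intervals $[x_n,2x_n]$ with $x_n\to\infty$ arbitrarily fast. Likewise, (F3) is a counterpart of Milloux's theorem \cite{Mi} that needs no monotonicity. Odd orders, the opposite sign of $a$, and the case $p<1$ are not treated here.

\section{Nodal solutions in a bounded interval}\label{sec2}

In this section we fix $T>0$ and $b\in L^1(0,T)$ with $b>0$ almost everywhere. A \emph{solution} will mean a solution of
\begin{equation}\label{bvp}
\begin{cases}
(-1)^m u^{(2m)}=b(x)|u|^{p-1}u & \hbox{in } (0,T),\\
u^{(j)}(0)=u^{(j)}(T)=0, & 0\leq j\leq m-1.
\end{cases}
\end{equation}
We endow $H:=H_0^m(0,T)$ with the scalar product $\langle u,v\rangle:=\int_0^T u^{(m)}v^{(m)}$ and its norm $\|\cdot\|$, and we set
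$$
P(u):=\int_0^T b|u|^{p+1},\qquad J(u):=\frac{\|u\|^2}{2}-\frac{P(u)}{p+1},\qquad \gamma:=\frac12-\frac1{p+1}.
$$
Solutions satisfy $J(u)=\gamma\|u\|^2=\gamma P(u)$, and every $w\in H\setminus\{0\}$ satisfies
\begin{equation}\label{ray}
\max_{t\in\R}J(tw)=\gamma\left(\frac{\|w\|^{p+1}}{P(w)}\right)^{\frac{2}{p-1}}.
\end{equation}
For $f\in L^1(0,T)$, let $Gf\in H$ be defined by $\langle Gf,v\rangle=\int_0^T fv$ for all $v\in H$. Then $(-1)^m(Gf)^{(2m)}=f$, and $G$ is continuous from $L^1(0,T)$ into $C^{2m-1}[0,T]$. The solutions are the fixed points of
$$
\mathcal{T}u:=G(b|u|^{p-1}u).
$$
As $H$ is compactly embedded in $C[0,T]$, the operator $\mathcal T$ is continuous on $H$ and maps bounded subsets of $H$ into relatively compact subsets of $C^{2m-1}[0,T]$.

\subsection{Counting zeros}

For a continuous function $v$, let $N(v)$ be the supremum of the integers $k$ for which $v$ takes nonzero values of alternating signs at some points $0<x_1<\dots<x_k<T$. We put $N(0)=0$. The next two lemmas are classical applications of Rolle's theorem (cf. \cite{El,GK}).

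\begin{lemma}\label{simple}
Let $u\neq 0$ be a solution. Then its zeros in $(0,T)$ are simple, and $u^{(m)}(0)\,u^{(m)}(T)\neq 0$. In particular, $u$ has $N(u)$ nodal intervals, and $N(v)=N(u)$ for every $v\in H$ close enough to $u$ in $C^m[0,T]$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of zeros of $u$ in $[0,T]$, counted with multiplicity, and let $k=N(u)$. No multiplicity exceeds $2m-1$. Hence, by Rolle's theorem, $u^{(2m-2)}$ has at least $Z-2m+2$ distinct zeros, and $u^{(2m-1)}$ has at least $Z-2m+1$.

The sign changes of $u$ divide $[0,T]$ into $k$ closed intervals. On each of them $u^{(2m-1)}$ is strictly monotone, because $b>0$ almost everywhere. Thus $Z\leq 2m+k-1$. The endpoints contribute at least $2m$ to $Z$, and the sign changes at least $k-1$. So there are no further zeros and no higher multiplicities.
\end{proof}

\begin{lemma}\label{vd}
If $f\in L^1(0,T)$ and $N(Gf)\geq k\geq 1$, then there are $k$ consecutive intervals on which the integrals of $f$ are nonzero and alternate in sign. In particular, $N(\mathcal T v)\leq N(v)$ for all $v\in H$.
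\end{lemma}

\begin{proof}
By the mean value theorem, a nonzero $g\in C^1[0,T]$ satisfies $N(g')\geq N(g)-1$, and $N(g')\geq N(g)+1$ if $g(0)=g(T)=0$. Hence $N((Gf)^{(m)})\geq k+m$ and $N((Gf)^{(2m-1)})\geq k+1$. It remains to integrate $f$ between $k+1$ points where $(Gf)^{(2m-1)}$ alternates.
\end{proof}

\subsection{Solutions and subspaces}

We first obtain a solution from an arbitrary subspace.

\begin{proposition}\label{subsol}
Let $V\subset H$ be a subspace of finite dimension $k\geq 0$. Then there is a solution $u$ with $N(u)\geq k$ and $J(u)\leq\max_V J$.
\end{proposition}

\begin{proof}
If $k=0$, take $u=0$. Let $k\geq 1$ and let $S$ be the unit sphere of $H$. For $w\in S$ we have $\|\mathcal T w\|\geq\langle \mathcal T w,w\rangle=P(w)>0$. So $\Phi w:=\mathcal T w/\|\mathcal T w\|$ defines a continuous odd map of $S$ into itself. By the convexity of $P$,
\begin{equation}\label{gain}
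\begin{split}
P(\Phi w)-P(w)&\geq (p+1)\langle \mathcal T w,\Phi w-w\rangle\\
&=\tfrac{p+1}{2}\,\|\mathcal T w\|\,\|\Phi w-w\|^2\geq P(w)\,\|\Phi w-w\|^2.
\end{split}
\end{equation}
Set $\rho:=\min_{S\cap V}P>0$ and $R:=\sup_S P<\infty$.

For each $n\geq 1$, the Borsuk--Ulam theorem gives $w_n\in S\cap V$ such that $\Phi^n w_n$ is $L^2$-orthogonal to all polynomials of degree at most $k-2$. For $k=1$ this condition is void. It follows that $N(\Phi^n w_n)\geq k$, and Lemma \ref{vd} gives $N(\Phi^j w_n)\geq k$ for all $j\leq n$. Adding \eqref{gain} along the orbit, we find an iterate $y_n=\Phi^{j}w_n$, with $0\leq j<n$, such that
$$
\|\Phi y_n-y_n\|^2\leq\frac{R}{n\rho},\qquad P(y_n)\geq\rho,\qquad N(\Phi y_n)\geq k.
$$
Since $\|\mathcal T y_n\|\geq\rho$, a subsequence of $\Phi y_n$ converges in $C^{2m-1}[0,T]$, hence in $H$, to some $y\in S$. Along it $y_n\to y$ in $H$, so $\Phi y=y$ and $P(y)\geq\rho$. Therefore $\mathcal T y=P(y)y$, and $u:=P(y)^{-1/(p-1)}y$ is a solution. Lemma \ref{simple} yields $N(u)\geq k$, while \eqref{ray} yields
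$$
J(u)=\gamma P(y)^{-\frac2{p-1}}\leq\gamma\rho^{-\frac2{p-1}}=\max_V J. \qedhere
$$
\end{proof}

Conversely, let $u\neq 0$ be a solution with nodal intervals $I_1,\dots,I_k$, ordered from left to right. Put
$$
f_i:=b|u|^{p-1}u\,\mathbf 1_{I_i},\qquad e_i:=\int_{I_i}b|u|^{p+1},\qquad \xi_i(w):=\frac1{e_i}\int_0^T f_i w .
$$
Then $J(u)=\gamma\sum_i e_i$, and the space
$$
V_u:=\operatorname{span}\{Gf_1,\dots,Gf_k\}
$$
has dimension $k$ and contains $u=\sum_i Gf_i$.

\begin{proposition}\label{solsub}
For every $w\in V_u$,
$$
J(w)\leq\gamma\sum_{i:\;\xi_i(w)\neq 0}e_i\leq J(u).
$$
\end{proposition}

\begin{proof}
If $w=\sum_j\lambda_j Gf_j$, then $\xi(w)=M\lambda$, where $M_{ij}:=\langle Gf_i,Gf_j\rangle/e_i$. The matrix $M$ is self-adjoint and positive definite for the product $(\lambda,\lambda')_e:=\sum_i e_i\lambda_i\lambda_i'$, and $\|w\|^2=(\lambda,M\lambda)_e$. Taking $w=u$ shows that $M$ fixes the vector $(1,\dots,1)$.

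We claim that $1$ is the smallest eigenvalue of $M$. Suppose that $M\lambda=\theta\lambda$ with $0<\theta<1$, normalized so that $\lambda_{i_0}=\max_i|\lambda_i|=1$. Let $f:=\sum_j(1-\lambda_j)f_j$. Then $\xi_i(Gf)=1-\theta\lambda_i>0$ for all $i$. So $Gf$ has the sign of $u$ somewhere in each $I_i$, and $N(Gf)\geq k$. But $f$ vanishes on $I_{i_0}$ and does not change sign within any of the other $k-1$ intervals. This contradicts Lemma \ref{vd} and proves the claim.

Writing $\xi=\xi(w)$, we obtain
$$
\|w\|^2=(M^{-1}\xi,\xi)_e\leq\sum_i e_i\xi_i^2 .
$$
Moreover, $\xi_i$ is the mean of $w/u$ for the probability measure $e_i^{-1}b|u|^{p+1}dx$ on $I_i$. Jensen's inequality gives $\int_{I_i}b|w|^{p+1}\geq e_i|\xi_i|^{p+1}$. Consequently,
$$
J(w)\leq\sum_i e_i\Big(\frac{\xi_i^2}{2}-\frac{|\xi_i|^{p+1}}{p+1}\Big).
$$
Each bracket is at most $\gamma$, and it vanishes if $\xi_i=0$.
\end{proof}

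\subsection{Selection of a solution}

The two propositions allow us to remove or to insert a nodal interval at a controlled cost.

\begin{proposition}\label{select}
For every $\mu>0$ there is a solution $u$, possibly zero, with the following properties.
\begin{enumerate}
\item[{\rm (a)}] Every nodal interval of $u$ satisfies $\gamma e_i\leq 2\mu$.
\item[{\rm (b)}] Suppose that a compact interval $K\subset(0,T)$ contains the pairwise disjoint supports of $\psi_1,\dots,\psi_{2m+2}\in H\setminus\{0\}$, and that $\max_tJ(t\psi_l)\leq\mu/(4m+4)$ for every $l$. Then $u\neq 0$, and $u$ has a zero in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider $F:=J-\mu N$ on the set of all solutions. We first check that $F$ is bounded below. Let $u$ be a solution with $N(u)=k\geq 1$. Choose $w\in V_u$ with $\|w\|=1$ that vanishes at the points $iT/k$, $1\leq i\leq k-1$. Then
$$
\|w\|_\infty\leq (T/k)^{1/2}\|w'\|_{L^2}\leq Ck^{-1/2}.
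$$
By Proposition \ref{solsub} and \eqref{ray}, $J(u)\geq c\,k^{(p+1)/(p-1)}$, with $c>0$ independent of $u$. Hence $\inf F>-\infty$. We fix a solution $u$ such that
\begin{equation}\label{almost}
F(u)<\inf F+\frac\mu2,
\end{equation}
and we write $k=N(u)$.

To prove (a), apply Proposition \ref{subsol} to $\{w\in V_u:\xi_i(w)=0\}$. This space has dimension $k-1$, and $J\leq J(u)-\gamma e_i$ on it by Proposition \ref{solsub}. We obtain a solution $\tilde u$ with $F(\tilde u)\leq F(u)-\gamma e_i+\mu$. By \eqref{almost}, $\gamma e_i<3\mu/2$.

Suppose now that the conclusion of (b) fails. If $u=0$, set $V_0:=\{0\}$. Otherwise $K\subset I_i$ for some $i$, and we set
$$
V_0:=\{w\in V_u:\ w=0\hbox{ on } I_i\}.
$$
For $j\neq i$, the restriction of $Gf_j$ to $I_i$ is a polynomial of degree at most $2m-1$. So, in both cases, $\dim V_0\geq k-1-2m$. The space $V_0\oplus\operatorname{span}\{\psi_1,\dots,\psi_{2m+2}\}$ then has dimension at least $k+1$. As the supports are disjoint,
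$$
J\Big(w+\sum_l t_l\psi_l\Big)=J(w)+\sum_l J(t_l\psi_l)\leq J(u)+\frac\mu2
\qquad (w\in V_0,\ t_l\in\R).
$$
Proposition \ref{subsol} gives a solution $\tilde u$ with $F(\tilde u)\leq F(u)-\mu/2$, which contradicts \eqref{almost}.
\end{proof}

\subsection{A local estimate}

For $m=1$, $e_i$ equals $\int_{I_i}|u'|^2$. For $m\geq 2$, boundary terms at the zeros destroy this identity. Nevertheless, a uniform bound on the $e_i$ still controls the solution locally.

\begin{lemma}\label{local}
Let $u\neq 0$ be a solution with $e_i\leq\bar e$ for all $i$. Let $0\leq y<x\leq T$, and suppose that either $y=0$ or $[y,x]$ contains $m$ distinct zeros of $u$. Then
$$
|u^{(j)}(x)|\leq C\,\bar e^{\,1/2}\,(x-y)^{m-j-\frac12},\qquad 0\leq j\leq m-1,
$$
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$. Divide $[0,T]$ into consecutive closed blocks $B_1,\dots,B_r$, each made of $m$ nodal intervals, except that $B_r$ may have fewer. Each of $u,\dots,u^{(m-1)}$ vanishes somewhere in each block, by Rolle's theorem or by the boundary condition at $T$. Hence
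\begin{equation}\label{poin}
\|u^{(m-j)}\|_{L^2(B_l)}\leq |B_l|^{j}\,\|u^{(m)}\|_{L^2(B_l)},\qquad 1\leq j\leq m.
\end{equation}

Fix $l_0$ and $\theta\in[\frac12,1)$. Let $\eta=1$ on $B_{l_0}$. On every other block $B_l$, let $\eta$ decrease from $\theta^{|l-l_0|-1}$ to $\theta^{|l-l_0|}$ as one moves away from $B_{l_0}$. For this we use affine copies of one smooth monotone profile that is constant near the endpoints. Then $\eta$ is smooth, and
$$
|\eta^{(j)}|\leq C(1-\theta)\,|B_l|^{-j}\min_{B_l}\eta\quad\hbox{on } B_l,\qquad 1\leq j\leq m.
$$
We test \eqref{bvp} with $\eta u$. By Leibniz's rule and \eqref{poin},
$$
\int_0^T\eta|u^{(m)}|^2\leq\int_0^T\eta\, b|u|^{p+1}+C(1-\theta)\int_0^T\eta|u^{(m)}|^2 .
$$
Choose $\theta$ so that $C(1-\theta)\leq\frac12$. It follows that, for every $l_0$,
\begin{equation}\label{block}
\int_{B_{l_0}}|u^{(m)}|^2\leq 2m\bar e\Big(1+\frac{2}{1-\theta}\Big).
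\end{equation}

If $(0,x]$ contains at least $m$ zeros of $u$, let $z$ be the smallest of the last $m$ of them. Otherwise let $z=0$. Then $z\geq y$, and each of $u,\dots,u^{(m-1)}$ vanishes somewhere in $[z,x]$. Repeated integration gives
$$
|u^{(j)}(x)|\leq (x-z)^{m-j-\frac12}\,\|u^{(m)}\|_{L^2(z,x)}.
$$
The interval $[z,x]$ meets at most $m$ nodal intervals, so it is covered by two blocks. The result now follows from \eqref{block}.
\end{proof}

\section{Existence results in the half-line}\label{sec3}

We return to \eqref{eq}. Given $\delta>0$, we say that a compact interval $K\subset(0,\infty)$, with middle third $K'$, is \emph{$\delta$-heavy} if
$$
|K|^{\nu}\int_{K'}a\geq\delta .
$$
All our existence results derive from the following construction.

\begin{proposition}\label{main}
Suppose that every half-line contains a $\delta$-heavy interval. Then \eqref{eq}, \eqref{dir} has an oscillatory solution $u_\delta$ on $[0,\infty)$ with the following properties.
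\begin{enumerate}
\item[{\rm (i)}] Every compact interval containing $2m+2$ pairwise disjoint $\delta$-heavy intervals contains a zero of $u_\delta$.
\item[{\rm (ii)}] Let $0\leq y<x$. If $y=0$, or if $[y,x]$ contains $m(2m+2)$ pairwise disjoint $\delta$-heavy intervals, then
$$
|u_\delta^{(j)}(x)|\leq C(m,p,\delta)\,(x-y)^{m-j-\frac12},\qquad 0\leq j\leq m-1.
$$
\end{enumerate}
Moreover, the family $\{u_{\delta'}:0<\delta'\leq\delta\}$ contains infinitely many distinct solutions.
\end{proposition}

\begin{proof}
\emph{Step 1: Approximate solutions.} Fix $\chi\in C_c^\infty(0,1)$ with $\chi=1$ on $[\frac13,\frac23]$, and let $\psi_K$ be its affine transplant to a $\delta$-heavy interval $K$. Then $\|\psi_K\|^{p+1}=c_0|K|^{-\nu}$ with $c_0=c_0(m,p)$. Whenever $K\subset(0,T)$ and $b\geq a$, formula \eqref{ray} gives
$$
\max_t J(t\psi_K)\leq\Lambda:=\gamma\,(c_0/\delta)^{\frac2{p-1}}.
$$
Let $u_n$ be the solution given by Proposition \ref{select} for
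$$
T=n,\qquad b=a+\tfrac1n,\qquad \mu=(4m+4)\Lambda .
$$
By part (b) of that proposition, $u_n\neq 0$ for large $n$, and $u_n$ satisfies (i) for the compact intervals in $[0,n)$. In particular, such an interval contains $l$ distinct zeros of $u_n$ if it contains $l(2m+2)$ pairwise disjoint $\delta$-heavy intervals. By part (a) and Lemma \ref{local}, $u_n$ satisfies (ii) for $x<n$, with a constant that does not depend on $n$.

\emph{Step 2: Passage to the limit.} Fix $X>0$. By (ii) with $y=0$, the functions $u_n$, $n>X$, are uniformly bounded on $[0,X]$. Hence $|u_n^{(2m)}|\leq C_X(a+1)$ there. Write $u_n$ as its Taylor polynomial of degree $2m-1$ at the origin plus the integral remainder. The remainders are relatively compact in $C^{2m-1}[0,X]$ by the Arzel\`a--Ascoli theorem, and the polynomials are therefore uniformly bounded on $[0,X]$. A diagonal subsequence thus converges in $C^{2m-1}_{\rm loc}[0,\infty)$. The limit $u_\delta$ solves \eqref{eq}, \eqref{dir} and inherits (i) and (ii).

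\emph{Step 3: The limit is nontrivial.} Choose $X$ so that $(0,X)$ contains $2m(2m+2)$ pairwise disjoint $\delta$-heavy intervals. For $n>X$, the function $u_n$ has $2m$ distinct zeros in $[0,X]$. So each of $u_n,\dots,u_n^{(2m-1)}$ vanishes somewhere in $[0,X]$, and $M_n:=\max_{[0,X]}|u_n|>0$ satisfies
$$
M_n\leq X^{2m-1}\int_0^X|u_n^{(2m)}|\leq M_n^p\,X^{2m-1}\int_0^X(a+1).
$$
As $p>1$, the numbers $M_n$ stay away from zero. Hence $u_\delta\neq 0$, and $u_\delta$ is oscillatory by (i).

\emph{Step 4: Multiplicity.} The hypothesis remains true when $\delta$ decreases. With $X$ as in Step 3, the support of the measure $a\,dx$ has infinitely many points in $(0,X)$. Given $l$, choose $l(2m+2)$ pairwise disjoint compact intervals in $(0,X)$ centered at such points. All of them are $\delta'$-heavy if $\delta'$ is small, and then $u_{\delta'}$ has at least $l$ zeros in $[0,X]$. Since each nontrivial solution has only finitely many zeros in $[0,X]$, the family is infinite.
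\end{proof}

\begin{theorem}\label{suff}
If \eqref{hille} holds, then \eqref{eq}, \eqref{dir} has infinitely many oscillatory solutions on $[0,\infty)$ such that
$$
u^{(j)}(x)=O\big(x^{m-j-\frac12}\big),\qquad 0\leq j\leq m-1.
$$
\end{theorem}

\begin{proof}
If $X^\nu\int_X^{3X/2}a$ tended to zero, then summing over the intervals $[(3/2)^jX,(3/2)^{j+1}X]$, $j\geq 0$, would contradict \eqref{hille}. The interval $[X,3X/2]$ is the middle third of $[X/2,2X]$. So there is $\delta>0$ such that $[X/2,2X]$ is $\delta$-heavy for arbitrarily large values of $X$. It suffices to apply Proposition \ref{main} with $y=0$.
\end{proof}

\begin{corollary}
If \eqref{atk} holds, then \eqref{eq} has infinitely many oscillatory solutions. For every $a$, it has a proper solution. If \eqref{hille} holds and \eqref{atk} fails, it has both oscillatory and nonoscillatory proper solutions.
\end{corollary}

\begin{proof}
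If \eqref{hille} fails, then $\int_X^{2X}x^{2m-1}a=O(X^{2m-1-\nu})$. Since $\nu>2m-1$, \eqref{atk} fails as well. Thus \eqref{atk} implies \eqref{hille}, and Theorem \ref{suff} applies.

If \eqref{atk} fails, we use the classical integral equation
$$
u(x)=1+\frac{(-1)^m}{(2m-1)!}\int_x^\infty(s-x)^{2m-1}a(s)|u(s)|^{p-1}u(s)\,ds .
$$
For large $X$, its right-hand side is a contraction of $\{u\in C[X,\infty):|u-1|\leq\frac12\}$ in the uniform norm. The fixed point is a positive proper solution.
\end{proof}

When heavy intervals are more frequent, the same solutions obey better bounds.

\begin{theorem}\label{decay}
Suppose that $\liminf_{x\to\infty}\int_x^{x+\ell}a>0$ for some $\ell>0$. Then \eqref{eq}, \eqref{dir} has infinitely many oscillatory solutions for which $u,\dots,u^{(m-1)}$ are bounded. If $\int_x^{x+\e}a\to\infty$ as $x\to\infty$ for every $\e>0$, then these functions tend to zero.
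\end{theorem}

\begin{proof}
For small $\delta$, all intervals of length $3\ell$ that lie far enough out are $\delta$-heavy. Put $L:=4m(2m+2)$. For large $x$, Proposition \ref{main}(ii) applies with $y=x-L\ell$, which gives the boundedness.

Under the second hypothesis, fix $\delta$ and let $\e>0$. All intervals of length $3\e$ that lie far enough out are $\delta$-heavy. Hence
$$
\limsup_{x\to\infty}|u_\delta^{(j)}(x)|\leq C(m,p,\delta)\,(L\e)^{m-j-\frac12},\qquad 0\leq j\leq m-1,
$$
and $\e$ is arbitrary.
\end{proof}

\section{Necessity of \eqref{hille}}\label{sec4}

The next result completes the proof of (F1). It reduces to the Poincar\'e--Perron theorem for linear equations, in the integral form of Hartman and Wintner \cite{HW}. We include the short argument.

\begin{theorem}\label{nec}
If \eqref{hille} fails, then no proper solution of \eqref{eq} with $u(x)=O(x^{m-1/2})$ is oscillatory.
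\end{theorem}

\begin{proof}
Such a solution satisfies $u^{(2m)}=qu$, where $q:=(-1)^ma|u|^{p-1}$. Since $2m-1+(m-\frac12)(p-1)=\nu$,
\begin{equation}\label{small}
\int_x^{\ee x}s^{2m-1}|q(s)|\,ds\leq Cx^\nu\int_x^\infty a\longrightarrow 0 .
\end{equation}
Write the Taylor polynomial of $u$ at $x$, of degree $2m-1$, as $\sum_{j=0}^{2m-1}c_j(x)s^j$. Its derivative with respect to $x$ is $q(x)u(x)(s-x)^{2m-1}/(2m-1)!$. Thus, with $x=\ee^t$, the functions $y_j(t):=x^jc_j(x)$ satisfy
$$
u=\sum_i y_i,\qquad \frac{dy_j}{dt}=jy_j+\beta_j\,x^{2m}q(x)\sum_i y_i
$$
for some constants $\beta_j$. The vector $y=(y_j)$ never vanishes. By \eqref{small} and Gronwall's lemma,
\begin{equation}\label{step}
y_j(n+s)=\ee^{js}y_j(n)+o(|y(n)|)\qquad\hbox{as } n\to\infty,
\end{equation}
uniformly in $s\in[0,1]$.

For each integer $n$, let $j(n)$ be an index that maximizes $|y_j(n)|$. By \eqref{step}, $j(n)$ is eventually nondecreasing, so it is eventually equal to some $j$. For $i\neq j$, the bounded ratios $r_i(n):=|y_i(n)/y_j(n)|$ satisfy
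$$
r_i(n+1)=\ee^{i-j}r_i(n)+o(1).
$$
Taking upper limits shows that $r_i(n)\to0$. Hence $u(\ee^{n+s})=\ee^{js}y_j(n)(1+o(1))$ uniformly in $s\in[0,1]$, and $u$ has no large zeros.
\end{proof}

\section{Optimality results for $m=1$}\label{sec5}

From now on $m=1$, so that $\nu=(p+1)/2$. We study oscillatory solutions of arbitrary size. Fowler's substitution
$$
x=\ee^t,\qquad w(t)=x^{-1/2}u(x),\qquad \phi(t)=x^{\frac{p+3}{2}}a(x)
$$
turns \eqref{eq} into
\begin{equation}\label{fow}
\ddot w-\tfrac14w+\phi(t)|w|^{p-1}w=0 .
\end{equation}
We consider functions $\phi$ that are positive, locally absolutely continuous and nonincreasing for large $t$. Then the energy
$$
E:=\frac{\dot w^2}{2}-\frac{w^2}{8}+\frac{\phi|w|^{p+1}}{p+1}
\qquad\hbox{satisfies}\qquad \dot E=\frac{\dot\phi\,|w|^{p+1}}{p+1}\leq 0 .
$$
It is positive at the zeros of a nontrivial solution. So an oscillatory solution satisfies $0<E\leq E_*$ for large $t$ and some constant $E_*$.

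Between zeros, $y:=\dot w/w$ satisfies
\begin{equation}\label{ric}
-\dot y=\frac{p-1}{p+1}\,\phi|w|^{p-1}+\frac{2E}{w^2},\qquad
y^2-\frac14=\frac{2E}{w^2}-\frac{2}{p+1}\,\phi|w|^{p-1}.
\end{equation}
Distinguishing the cases $|w|\geq1$ and $|w|\leq 1$, we find $c=c(p)>0$ such that, wherever $E>0$,
$$
-\dot y\geq c\left(|y^2-\tfrac14|+\min\{\phi,E\}\right).
$$
Thus an oscillatory solution eventually has exactly one critical point between two consecutive zeros. Denote these points by $t_1<t_2<\cdots$, and set
$$
\phi_n:=\phi(t_n),\qquad E_n:=E(t_n),\qquad M_n:=|w(t_n)|.
$$
Between $t_{n-1}$ and $t_n$, the function $y$ runs once through $\R$. With $d_n:=\min\{\phi_n,E_n\}$, this gives
\begin{equation}\label{gap}
t_n-t_{n-1}\leq C\int_\R\frac{dy}{|y^2-\frac14|+d_n}\leq C\log\Big(2+\frac1{d_n}\Big).
\end{equation}
Finally, $E_n>0$ implies
\begin{equation}\label{peak}
\phi_nM_n^{p-1}\geq\tfrac14 .
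\end{equation}

\subsection{A nonoscillation result for slowly decreasing weights}

In the next theorem, a constant $h$ corresponds to the result of Kiguradze \cite{Ki62}, and $h=\sigma/t$ to those of Nehari \cite{Ne69} and Kaper and Kwong \cite{KK}. Iterated logarithms were treated by Kwong and Wong \cite{KW}. We need a version that allows arbitrarily slow decay.

\begin{theorem}\label{nonosc}
Suppose that $-\dot\phi\geq h\phi$ for large $t$, where $h>0$, $\int^\infty h=\infty$, and $t^rh(t)$ is nondecreasing for some $r>0$. Then \eqref{fow} has no oscillatory solution.
\end{theorem}

\begin{proof}
Suppose that $w$ is oscillatory. Let $s_n$ be the smaller of $t_n+1$ and the first zero after $t_n$. Multiplying \eqref{fow} by $w$ and using $w(s_n)\dot w(s_n)\leq0$, we get
$$
\int_{t_n}^{s_n}\phi|w|^{p+1}\geq\int_{t_n}^{s_n}\Big(\dot w^2+\frac{w^2}4\Big)\geq\frac{M_n^2}{16}.
$$
The last inequality holds because either $|w|\geq M_n/2$ on all of $[t_n,t_n+1]$, or $|w|$ drops by $M_n/2$ within $[t_n,s_n]$. For large $n$ we have $h\geq2^{-r}h(t_n)$ on $[t_n,s_n]$. So, by \eqref{peak},
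\begin{equation}\label{loss}
E_n-E_{n+1}\geq c\,h(t_n)\,\phi_n^{-\frac2{p-1}}.
\end{equation}

We know that $h(t_n)\geq ct_n^{-r}$, and that $E_n$ and $\phi_n$ are bounded above. Hence \eqref{loss} bounds both $1/\phi_n$ and $1/E_n$ by a power of $t_n$. By \eqref{gap}, $t_{n-1}\geq t_n/2$ for large $n$, and then $h\leq2^rh(t_n)$ on $[t_{n-1},t_n]$. Moreover, the right-hand side of \eqref{gap} is at most $C\phi_n^{-2/(p-1)}E_n^{-1/2}$. Using \eqref{loss} once more,
$$
\int_{t_{n-1}}^{t_n}h\leq C\,\frac{E_n-E_{n+1}}{\sqrt{E_n}}\leq 2C\big(\sqrt{E_n}-\sqrt{E_{n+1}}\big).
$$
Summing over $n$ gives $\int^\infty h<\infty$, a contradiction.
\end{proof}

Condition \eqref{hille} passes from $a$ to every weight with larger tail integrals, so Theorem \ref{suff} applies to all of them. The converse reads as follows.

\begin{theorem}\label{opt}
Let $m=1$, and let $a\geq0$ be any locally integrable weight for which \eqref{hille} fails. Then there is a positive $b\in C[0,\infty)$ such that $\int_x^\infty b\geq\int_x^\infty a$ for all $x\geq1$, and $u''+b(x)|u|^{p-1}u=0$ has no oscillatory solution.
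\end{theorem}

\begin{proof}
The function $A(t):=\ee^{\nu t}\int_{\ee^t}^\infty a$ tends to zero, and it is bounded on $[0,\infty)$ by some $A_0>0$. Choose $1\leq T_1<T_2<\cdots$, with $T_j\to\infty$, such that $A\leq2^{-j}A_0$ on $[T_j,\infty)$. For $D>0$, set
$$
\phi(t):=D\sum_{j\geq1}2^{-j}\frac{T_j}{T_j+t},\qquad b(x):=x^{-\nu-1}\phi(\log x)\quad(x\geq1),
$$
and let $b=b(1)$ on $[0,1]$.

Given $t\geq0$, let $j$ be the first index with $t\leq T_j$. Then $A(t)\leq2^{1-j}A_0$ and $\phi(t+1)\geq 2^{-j}D/3$. Therefore, if $D$ is large enough, for all $x=\ee^t\geq 1$,
$$
x^\nu\int_x^{\ee x}b\geq\frac{1-\ee^{-\nu}}{\nu}\,\phi(t+1)\geq A(t).
$$
Finally, $\phi$ decreases to zero and $-t^2\dot\phi$ is nondecreasing. So Theorem \ref{nonosc} applies with $h=-\dot\phi/\phi$ and $r=2$.
\end{proof}

\subsection{The exact threshold for monotone weights}

Theorem \ref{nonosc} and its predecessors raise the question whether $\phi\downarrow0$ alone excludes oscillation. It does not, and the rate that is needed is given by the exponent \eqref{kappa}. Note that
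\begin{equation}\label{kinv}
\frac1\kappa=\frac4{p-1}-\frac2{p+1}.
\end{equation}
We will also use that $E\leq E_*$ implies $\dot w^2\leq\frac14(w^2+8E_*)$, and hence
\begin{equation}\label{lip}
\Big|\frac{d}{dt}\log\sqrt{w^2+8E_*}\,\Big|\leq\frac12 .
\end{equation}

\begin{theorem}\label{thr}
\begin{enumerate}
\item[{\rm (a)}] If $\phi$ is positive, locally absolutely continuous and nonincreasing for large $t$, and $\phi(t)=O(\ee^{-\kappa t})$, then \eqref{fow} has no oscillatory solution.
\item[{\rm (b)}] Let $\omega:[0,\infty)\to[1,\infty)$ tend to infinity. Then there is a positive nonincreasing $\phi\in C^\infty[0,\infty)$, with $\phi(t)\leq\omega(t)\ee^{-\kappa t}$, for which \eqref{fow} has an oscillatory solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $w$ is oscillatory, and define $\ell_n$ by $\phi_n\ell_n^{p+1}=2(p+1)E_*$. Since $\phi_n\to0$, \eqref{peak} gives $1<\ell_n<M_n$ for large $n$. Let $\tau_n$ be the zero preceding $t_n$, and let $\sigma_n$ be the first time after $t_n$ at which $|w|=\ell_n$. Then
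$$
E_*\geq E(t_n)-E(\sigma_n)\geq\big(\phi_n-\phi(\sigma_n)\big)\frac{\ell_n^{p+1}}{p+1},
$$
so $\phi(\sigma_n)\geq\phi_n/2$. By \eqref{lip}, \eqref{peak} and \eqref{kinv},
$$
\sigma_n-\tau_n\geq2\log M_n+2\log\frac{M_n}{\ell_n}-C\geq\frac1\kappa\log\frac1{\phi_n}-C'.
$$
Hence $\ee^{\kappa\sigma_n}\phi(\sigma_n)\geq c\,\ee^{\kappa\tau_n}\to\infty$, contrary to the hypothesis.

(b) \emph{Step 1: A time map.} Let $\phi$ be equal to a small constant $\e$, and let $E\in[1,2]$. Then $w$ is periodic, and its amplitude $M$ satisfies $\frac{2\e}{p+1}M^{p+1}=2E+\frac14M^2$. Hence $M$ lies between two fixed positive multiples of $\e^{-1/(p-1)}$. With $\xi=|w|/M$,
$$
\dot w^2=2E(1-\xi^{p+1})+\tfrac14w^2(1-\xi^{p-1})\geq\tfrac14(1+w^2)(1-\xi^{p-1}).
$$
So the time $\Theta(\ell)$ that $|w|$ needs to pass between a level $\ell\in[0,M)$ and $M$ satisfies
\begin{equation}\label{time}
\Theta(\ell)\leq2\int_\ell^M\frac{ds}{\sqrt{1+s^2}}+2\int_0^1\Big(\frac1{\sqrt{1-\xi^{p-1}}}-1\Big)\frac{d\xi}{\xi}\leq2\log\frac{M}{1+\ell}+C .
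\end{equation}

\emph{Step 2: The construction.} We choose small numbers $\e_1>\e_2>\cdots>0$ inductively, and we define $\ell_n$ by
$$
\e_n(3\ell_n)^{p+1}=2^{-n}.
$$
Start with $w(0)=0$, $\dot w(0)=2$ and $\phi=\e_1$, so that $E(0)=2$. Once $\phi$ has the value $\e_n$, keep it constant until $|w|$ has reached its next maximum and has descended to $\ell_n$. Call this time $\sigma_n$. On $[\sigma_n,\sigma_n+1]$, let $\phi$ decrease smoothly to $\e_{n+1}$, being constant near both endpoints.

By Step 1, this is possible if $E\in[1,2]$ and $\e_n$ is small, because then $4\leq\ell_n<M$. By \eqref{lip} with $E_*=2$, we have $|w|\leq3\ell_n$ on $[\sigma_n,\sigma_n+1]$, whatever $\e_{n+1}$ is. The energy lost on that interval is therefore at most $2^{-n}$, and $E$ indeed stays in $[1,2]$. By \eqref{ric}, $w$ vanishes between any two maxima of $|w|$. Since $\sigma_n\to\infty$, the solution is oscillatory.

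\emph{Step 3: The choice of $\e_n$.} Let $n\geq2$. At time $\sigma_{n-1}+1$ we have $|w|\leq3\ell_{n-1}$, and $|\dot w|\geq1$ in this range of $w$ if $\e_n$ is small. So, if $|w|$ is decreasing at that time, it reaches zero within a further time $3\ell_{n-1}$. Thus, for every $n\geq1$ and all small $\e_n$, \eqref{time} and \eqref{kinv} give
$$
\sigma_n+1\leq C_n'+\Theta(0)+\Theta(\ell_n)\leq C_n+\frac1\kappa\log\frac1{\e_n},
$$
where $C_n'$ and $C_n$ do not depend on $\e_n$.

Choose $T_n$ such that $\omega\geq \ee^{\kappa C_n}$ on $[T_n,\infty)$, and require in addition that $\e_n\leq\ee^{-\kappa T_n}$. Then $\e_n\ee^{\kappa t}\leq\omega(t)$ for all $t\in[0,\sigma_n+1]$. Since $\phi\leq\e_1$ on $[0,\sigma_1+1]$, and $\phi\leq\e_n$ on $[\sigma_{n-1}+1,\sigma_n+1]$ for $n\geq 2$, the required bound on $\phi$ follows.
\end{proof}

Taking $\omega(t)=1+t$ yields a smooth decreasing weight on $[1,\infty)$ that violates \eqref{hille} and still admits an oscillatory solution. Hence the growth restriction in Theorem \ref{nec} cannot be omitted.

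\end{document}
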